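\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf On the multiplicity and number of crossing limit cycles of piecewise vector fields with one diagonalizable linear component}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
Arakaki and Panazzolo proved that crossing limit cycles have multiplicity at most two when two diagonalizable linear vector fields are glued along a straight line. We allow one of the components to be an integrable polynomial vector field of any degree $n$. We prove that the sum of the multiplicities of all crossing limit cycles is at most $2+C(n-1)$, where $C$ is an absolute constant. The growth in $n$ is optimal, since a single limit cycle can have multiplicity $2n$. When the polynomial component is Hamiltonian we obtain the exact bound, which is $n$.

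\bigskip
\noindent{\small{\bf Key-words}: Piecewise polynomial vector fields, Limit cycles, Multiplicity, Darboux first integrals, Chebyshev systems}

\noindent{\small{\bf 2020 Mathematics Subject Classification:} 34A36, 34C07, 34C08, 41A50}

\tableofcontents

\section{Introduction and statement of the main results}

Hilbert's 16th Problem has a nonsmooth counterpart, which asks how many limit cycles a planar vector field
\begin{equation}\label{eq:1}
X=\mathbf 1_{y>0}\,X_++\mathbf 1_{y<0}\,X_-
\end{equation}
with polynomial components $X_\pm$ can have. In this paper a \emph{limit cycle} is an isolated closed orbit that meets $\Sigma=\{y=0\}$, and does so only at points where both components cross $\Sigma$ transversally and in the same direction. Its \emph{multiplicity} is the order of the corresponding zero of the displacement map. We write $\mathcal N(X)$ for the sum of the multiplicities of all limit cycles of $X$.

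The case of two linear components is by now well understood. Three limit cycles can occur \cite{LP}. Carmona, Fern\'andez-S\'anchez and Novaes \cite{CFN} obtained the upper bound eight, and Xu and Yu \cite{XY} recently reduced it to three. Call a linear vector field \emph{diagonalizable} if its linear part is diagonalizable with nonzero real eigenvalues. Arakaki and Panazzolo \cite{AP} proved that, when both components are diagonalizable, every limit cycle has multiplicity at most two, and that this is sharp.

For nonlinear integrable components, upper bounds are usually obtained from B\'ezout's Theorem, which requires the closing equations to be algebraic (see, for instance, \cite{BCL}). This fails as soon as one component is a linear saddle or node with irrational hyperbolicity ratio. Khovanskii's method \cite{Kh} remains available, but a direct application of it gives bounds that are quadratic in the degree of the other component.

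We keep the hypothesis of \cite{AP} on $X_+$ and remove the linearity of $X_-$. We say that a polynomial vector field $X_-$ of degree at most $n$ is \emph{integrable of degree $n$} if
\begin{equation}\label{eq:int}
X_-=R\,(H_y\,\partial_x-H_x\,\partial_y)\quad\text{on }\{R\neq0\},
\end{equation}
where $R\not\equiv0$ is a real polynomial of degree at most $n+1$ and $H$ is a single-valued real analytic function on $\{R\ne0\}$. Examples are the Hamiltonian vector fields ($R=1$), the classical Lotka--Volterra systems, and the Darboux systems given by $H=\sum A_i\log|f_i|$ and $R=\prod f_i$, with real polynomials $f_i$ such that $\sum\deg f_i\leqslant n+1$. In particular, every diagonalizable linear vector field is integrable of degree one.

\begin{main}\label{Teo:A}
There is an absolute constant $C$ such that, if $X_+$ is linear and diagonalizable and $X_-$ is integrable of degree $n\geqslant1$, then
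\[\mathcal N(X)\leqslant 2+C(n-1).\]
Conversely, for any positive integers $k_1,\dots,k_m$ with sum $2n$, some vector field of this class has limit cycles of multiplicities $k_1,\dots,k_m$.
\end{main}

For $n=1$ this contains the bound of \cite{AP}. For general $n$ it shows that the maximal multiplicity and the maximal number of limit cycles both grow linearly. The constant depends neither on the eigenvalues of $X_+$ nor on the exponents of the first integral of $X_-$. In the Hamiltonian case we determine the exact bound.

\begin{main}\label{Teo:B}
If $X_+$ is linear and diagonalizable and $X_-$ is a Hamiltonian polynomial vector field of degree at most $n$, then
\[\mathcal N(X)\leqslant n.\]
Conversely, for any positive integers $k_1,\dots,k_m$ with sum $n$, some vector field of this class has limit cycles of multiplicities $k_1,\dots,k_m$.
\end{main}

To our knowledge, both theorems are new for every $n\geqslant2$. The case $n=1$ of Theorem \ref{Teo:A} is a short consequence of the contact theorem of \cite{AP} and of a reduction used in \cite{XY}; the other cases depend on neither. We have not optimized $C$, and we do not know whether the exact bound in Theorem \ref{Teo:A} is $2n$ when $n\geqslant2$.

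Both upper bounds reduce to counting the zeros of $F(x_2)-F(x_1)$, where $F$ is a rational function and $x_1,x_2$ are the endpoints of an orbit arc of $X_+$. For a saddle with rational hyperbolicity ratio and a polynomial $F$, this is a zero-dimensional Abelian integral in the sense of Gavrilov and Movasati \cite{GM}, whose estimate deteriorates with the height of the ratio. To obtain the exact count we express the function through convolutions of a completely monotone function with exponentials, and determine the signs of their Hankel determinants. Such convolutions were studied by Kwa\'snicki and Simon \cite{KwS}, who counted the sign changes of their derivatives. For the general count we prove a Bernstein-type inequality by means of the two monodromies of the Darboux first integral; these also underlie Novikov's work on pseudo-Abelian integrals \cite{Nov}. We then combine Jensen's inequality, as in \cite{IY}, with Petrov's use of the argument principle \cite{Pe}.

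The paper is organized as follows. In Section \ref{S:half} we state an intermediate result on rational functions (Theorem \ref{Teo:C}) and deduce from it the upper bounds, apart from the case $n=1$ of Theorem \ref{Teo:A}. Section \ref{S:contact} proves the first part of Theorem \ref{Teo:C} and settles that case. The examples are constructed in Section \ref{S:ex}. Section \ref{S:tech} contains the technical lemmas and the proof of the second part of Theorem \ref{Teo:C}. Zeros are always counted with multiplicity.

\section{Half-return maps and rational functions}\label{S:half}

\subsection{Chords of the linear component}

We recall the description of half-return maps given in \cite[Section 2]{AP}. If no orbit of $X_+$ in $\{y>0\}$ joins two points of $\Sigma$, there are no limit cycles. Otherwise there is a triple $r=(r_0,r_1,r_2)$ of distinct real numbers with the following property. Let
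\[\omega_r=\frac{(u-r_0)\,du}{(u-r_1)(u-r_2)},\]
and let $\mathscr I$ be the component of $\mathbb{RP}^1\setminus\{r_1,r_2,\infty\}$ that contains $r_0$. Then the orbit arcs of $X_+$ in $\{y>0\}$ join exactly the pairs $x_1<r_0<x_2$ of points of $\mathscr I$ such that $\int_{x_1}^{x_2}\omega_r=0$. We call these pairs \emph{chords}.

A M\"obius map sends $\mathscr I$ to $(0,1)$, the three poles of $\omega_r$ to $0,1,\infty$, and $r_0$ to some $A\in(0,1)$. Put $B=1-A$. In the new coordinate $\omega_r$ is a multiple of $dh$, where
\begin{equation}\label{eq:h}
h(u)=-A\log\frac uA-B\log\frac{1-u}{B},\qquad h'(u)=\frac{u-A}{u(1-u)}.
\end{equation}
Thus the chords are the pairs $x_1(t)<A<x_2(t)$ of solutions of $h(u)=t$, for $t>0$. The point at infinity of $\Sigma$ becomes one of $0,1,\infty$.

\begin{main}\label{Teo:C}
Let $\rho=P/Q$ be a real rational function of degree $d\geqslant1$, in lowest terms, and put
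\[\mathcal B(u_1,u_2)=P(u_2)Q(u_1)-P(u_1)Q(u_2),\qquad b(t)=\mathcal B(x_1(t),x_2(t)).\]
Suppose that $b\not\equiv0$.
\begin{itemize}
\item[1.] If all poles of $\rho$ belong to $\{0,1,\infty\}$, then $b$ has at most $d-1$ zeros in $(0,\infty)$.
\item[2.] In general, $b$ has at most $C_0d$ zeros in $(0,\infty)$, where $C_0$ is an absolute constant.
\end{itemize}
\end{main}

Passing from one coordinate on $\mathscr I$ to the other preserves the degree of $\rho$ and multiplies $b$ by a nonvanishing function. We may therefore apply the theorem in the original coordinate of $\Sigma$, as we do in the next subsection.

\subsection{From chords to limit cycles}

A closed crossing orbit is a Jordan curve, so the directions in which it crosses $\Sigma$ alternate along $\Sigma$. These directions are given by the sign of the affine function $X_+y$, which changes only once. Hence the orbit meets $\Sigma$ exactly twice, at the ends of a chord.

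Let $t^*$ be the parameter of this chord and $x^*=x_1(t^*)$. Following the upper and the lower arc gives analytic germs $\sigma_+,\sigma_-$ at $x^*$, both sending $x^*$ to $x_2(t^*)$. The multiplicity of the orbit is the order of $\sigma_+-\sigma_-$ at $x^*$.

By \eqref{eq:int} we have $X_-R=R\operatorname{div}X_-$. So $R$ vanishes either everywhere or nowhere on each orbit of $X_-$. If $R(u,0)\equiv0$, then $\Sigma$ is invariant under $X_-$ and there are no crossing orbits, so we exclude this case. Put $F(u)=H(u,0)$. Then
\[\omega:=dF=-\frac{(X_-y)(u,0)}{R(u,0)}\,du\]
is a rational form which does not vanish at crossing points. We have $F\circ\sigma_-=F$ where $R\neq0$, and hence $\sigma_-^*\omega=\omega$.

Let $\mathcal E$ be the set of $t>0$ such that $R(\cdot,0)$ vanishes at $x_1(t)$ or at $x_2(t)$. It has at most $n+1$ elements. Outside $\mathcal E$ define
\[I(t)=F(x_2(t))-F(x_1(t)).\]
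Near a closed orbit with $t^*\notin\mathcal E$ we have $I=F(\sigma_+(x_1))-F(\sigma_-(x_1))$. Therefore \emph{a limit cycle of multiplicity $k$ with $t^*\notin\mathcal E$ gives an isolated zero of $I$ of order exactly $k$.}

\medskip
\noindent\emph{Proof of the upper bound in Theorem \ref{Teo:B}.} Here $\mathcal E=\emptyset$ and $F$ is a polynomial of degree at most $n+1$. Its only possible pole is a pole of $\omega_r$. If $I\equiv0$ there are no limit cycles. Otherwise Theorem \ref{Teo:C}.1 with $\rho=F$ shows that $I$ has at most $n$ zeros. \qed

\medskip
\noindent\emph{Proof of the upper bound in Theorem \ref{Teo:A} for $n\geqslant2$.} Let $\rho=\omega/dh=P/Q$. This rational function has degree at most $n+2$, and outside $\mathcal E$
\[I'=\rho(x_2)-\rho(x_1)=\frac{b}{Q(x_1)Q(x_2)}.\]

Suppose first that $b\not\equiv0$. Let $Z_0$ and $Z_1$ be the numbers of zeros of $b$ outside and inside $\mathcal E$. By Rolle's Theorem, the limit cycles with $t^*\notin\mathcal E$ contribute at most $Z_0+n+2$ to $\mathcal N(X)$.

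Consider now a limit cycle with $t^*\in\mathcal E$ and multiplicity $k\geqslant2$, and put $\xi=u-x^*$. From $\sigma_+^*dh=dh$ and $\sigma_-=\sigma_++O(\xi^k)$ we get $\sigma_-^*dh=(1+O(\xi^{k-1}))\,dh$. So $\sigma_-^*\omega=\omega$ gives
\[P(\sigma_-(u))\,Q(u)\,\bigl(1+O(\xi^{k-1})\bigr)=P(u)\,Q(\sigma_-(u)).\]
Hence $b$ vanishes to order at least $k-1$ at $t^*$, and the limit cycles with $t^*\in\mathcal E$ contribute at most $Z_1+n+1$. By Theorem \ref{Teo:C}.2,
\[\mathcal N(X)\leqslant C_0(n+2)+2n+3.\]

Suppose next that $b\equiv0$. Then $I$ is locally constant, so every limit cycle has $t^*\in\mathcal E$. By invariance $R(\cdot,0)$ vanishes at $x^*$, say to order $p$, and $\omega$ has a pole of order $p$ there. Now $\sigma_+$ also preserves $\omega$, and so does $\Pi=\sigma_-^{-1}\circ\sigma_+$. If $\Pi(\xi)=\xi+c\,\xi^k+\cdots$ with $c\ne0$ and $k\geqslant2$, then
\[1=\Pi^*\omega/\omega=1+(k-p)c\,\xi^{k-1}+\cdots,\]
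so $k=p$. The multiplicity is thus at most $p$ in every case, and $\mathcal N(X)\leqslant n+1$.

For $n\geqslant2$, both bounds are at most $2+C(n-1)$ with $C=4C_0+5$. \qed

\section{Exact bounds on contacts}\label{S:contact}

\subsection{Rational functions with poles at $0$, $1$ and $\infty$}

In this subsection we prove Theorem \ref{Teo:C}.1, using the coordinate of \eqref{eq:h}. Write $\hat f(s)=\int_0^\infty e^{-st}f(t)\,dt$, and let $*$ denote convolution on $(0,\infty)$. Since $x_i'=x_i(1-x_i)/(x_i-A)$, the function $G=(\partial_t+1)(x_2-x_1)$ is given by
\[G=\frac{AB}{x_2-A}+\frac{AB}{A-x_1}.\]

\begin{lem}\label{Lem:G}
The function $\sqrt t\,G(t)$ is positive and analytic in $(t,A)\in[0,\infty)\times(0,1)$. If $0=\mu_0<\mu_1<\cdots$ are the numbers $j/A$ and $j/B$, for $j=0,1,2,\dots$, then
\[G(t)=\sum_{k\geqslant0}g_ke^{-\mu_kt}\quad(t>0),\qquad\text{with all }g_k>0.\]
Moreover, with $K=A^{-A}B^{-B}$,
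\begin{equation}\label{eq:Ghat}
\hat G(s)=K^s\,\frac{\Gamma(As+1)\Gamma(Bs+1)}{s\,\Gamma(s+1)}.
\end{equation}
\end{lem}
\begin{proof}
The minimum of $h$ is nondegenerate, so $x_1$ and $x_2$ are the values at $-\sqrt t$ and $\sqrt t$ of a single analytic function with positive derivative. This gives the first assertion.

Next, $x_1=z(1-x_1)^{-B/A}$, where $z$ is a positive multiple of $e^{-t/A}$. Hence $x_1$, and then $1/(A-x_1)$, are power series in $z$ with positive coefficients. By Pringsheim's Theorem they converge for all $t>0$. Symmetrically, $1/(x_2-A)$ is a series in $e^{-t/B}$ with positive coefficients.

Finally, by Fubini's Theorem, for a rational form $\eta$ without poles in $(0,1)$ and for large $s$,
\begin{equation}\label{eq:Lap}
\int_0^\infty e^{-st}\Bigl(\int_{x_1(t)}^{x_2(t)}\eta\Bigr)dt=\frac{K^s}{s}\int_0^1u^{As}(1-u)^{Bs}\,\eta.
\end{equation}
Taking $\eta=du$ and multiplying by $s+1$ gives \eqref{eq:Ghat}.
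\end{proof}

Let $\rho$ have poles of orders $d_0,d_1,d_\infty\geqslant0$ at $0,1,\infty$, so that $d=d_0+d_1+d_\infty$. Let $\nu_1,\dots,\nu_d$ be the numbers $-1,-2,\dots,-d_\infty$, followed by the numbers $j/A$ ($1\leqslant j\leqslant d_0$) and $j/B$ ($1\leqslant j\leqslant d_1$) in nondecreasing order. Define
\[f_0=G,\qquad f_m=e^{\nu_mt}*f_{m-1}\quad(1\leqslant m\leqslant d).\]
Then $(\partial_t-\nu_m)f_m=f_{m-1}$, and $f_m$ is $t^{m-1/2}$ times a positive function, analytic in $t\geqslant0$, in $A$ and in the $\nu_j$.

\begin{lem}\label{Lem:rep}
The function $\rho(x_2)-\rho(x_1)$ is a linear combination of $f_d,f_d',\dots,f_d^{(d-1)}$.
\end{lem}
\begin{proof}
The form $d\rho$ is a linear combination of $u^j\,du$ ($0\leqslant j<d_\infty$), $u^{-j-1}du$ ($1\leqslant j\leqslant d_0$) and $(1-u)^{-j-1}du$ ($1\leqslant j\leqslant d_1$). For the first two types, \eqref{eq:Lap} equals $\hat G(s)$ multiplied respectively by
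\[\frac{(As+1)\cdots(As+j)}{(s+1)\cdots(s+j+1)}\qquad\text{and}\qquad\frac{(s-1)\cdots(s-j+1)}{A\,(As-1)\cdots(As-j)}.\]
The third type is the same as the second, with $B$ in place of $A$. So the Laplace transform of $\rho(x_2)-\rho(x_1)$ is $p(s)\hat G(s)/\prod(s-\nu_j)=p(s)\hat f_d(s)$, where $p$ is a polynomial of degree less than $d$. As $f_d^{(j)}(0)=0$ for $j<d$, the function is $p(\partial_t)f_d$.
\end{proof}

Put $\Delta_N(f)=\det\bigl(f^{(i+j)}\bigr)_{0\leqslant i,j<N}$ and $\Delta_0=1$. This is the Wronskian of $f,f',\dots,f^{(N-1)}$.

\begin{propo}\label{Prop:Hankel}
For $0\leqslant m\leqslant d$ and $N\geqslant0$, the function $\Delta_N(f_m)$ has no zero in $(0,\infty)$. Its sign is $\varepsilon_{m,N}=\prod_{k=0}^{N-1}(-1)^{\min\{k,m\}}$.
\end{propo}
\begin{proof}
We allow the positive $\nu_j$ to be any nondecreasing positive numbers. Call the parameters \emph{generic} if $A$ is irrational and the $\nu_j$ are distinct.

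\emph{The sign near $t=0$.} A Vandermonde computation gives
\[\Delta_N(t^\alpha)=t^{N(\alpha-N+1)}\prod_{k=0}^{N-1}(-1)^k\,k!\,\alpha(\alpha-1)\cdots(\alpha-k+1).\]
For $\alpha=m-\frac12$ the $k$-th factor has sign $(-1)^{\min\{k,m\}}$. So $\Delta_N(f_m)$ has sign $\varepsilon_{m,N}$ for small $t$.

\emph{The sign near $t=\infty$, for generic parameters.} We claim that
\begin{equation}\label{eq:signs}
f_m=\sum_{k\geqslant0}w_ke^{\kappa_kt},\qquad\kappa_0>\kappa_1>\cdots,\qquad\operatorname{sign}w_k=(-1)^{\min\{k,m\}}.
\end{equation}
For $m=0$ this is Lemma \ref{Lem:G}. Given such an expansion of $f_{m-1}$, we have
\[f_m=\gamma e^{\nu_mt}+\sum_k\frac{w_k}{\kappa_k-\nu_m}e^{\kappa_kt}\]
for some constant $\gamma$.

Suppose that $\nu_m=-m$. By \eqref{eq:Ghat}, $\hat f_m=\hat G/((s+1)\cdots(s+m))$ has no pole at $-m$, so $\gamma=0$. The exponents are still $\kappa_k=-\mu_k$, and exactly $1+\lfloor Am\rfloor+\lfloor Bm\rfloor=m$ of the $\mu_k$ are less than $m$. So the coefficients change sign precisely for $k\geqslant m$, which gives \eqref{eq:signs}.

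Suppose that $\nu_m>0$. Then $\nu_m>\kappa_0$ and $\gamma=\hat f_{m-1}(\nu_m)>0$. All the old coefficients change sign and their indices increase by one, which again gives \eqref{eq:signs}.

By the Cauchy--Binet formula, the leading term of $\Delta_N(f_m)$ at infinity is
\[w_0\cdots w_{N-1}\prod_{i<j<N}(\kappa_i-\kappa_j)^2\,e^{(\kappa_0+\dots+\kappa_{N-1})t},\]
and it has sign $\varepsilon_{m,N}$.

\emph{Induction.} For $m=0$ the Hankel matrices are positive definite, by Lemma \ref{Lem:G}. For $N=0$ there is nothing to prove. Assume the result for $f_{m-1}$ and all sizes, and for $\Delta_N(f_m)$.

Put $f=e^{-\nu_mt}f_m$, so that $f'=e^{-\nu_mt}f_{m-1}$. Multiplying a function by $e^{-\nu t}$ multiplies $\Delta_N$ by $e^{-N\nu t}$. Apply Jacobi's identity for Wronskians,
\[W\bigl(W(\mathbf f,p),W(\mathbf f,q)\bigr)=W(\mathbf f)\,W(\mathbf f,p,q),\]
to $\mathbf f=(f,\dots,f^{(N-1)})$, $p=1$ and $q=f^{(N)}$. It yields
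\[\left(\frac{\Delta_{N+1}(f)}{\Delta_N(f')}\right)'=\frac{\Delta_N(f)\,\Delta_{N+1}(f')}{\Delta_N(f')^2}.\]
The right-hand side does not vanish, by the induction hypothesis. Hence $\Delta_{N+1}(f_m)$ has at most one zero, and it changes sign at any zero.

For generic parameters it has sign $\varepsilon_{m,N+1}$ at both ends of $(0,\infty)$, so it has no zero. This proves the proposition in the generic case. For arbitrary parameters, continuity now gives $\varepsilon_{m,N}\Delta_N(f_m)\geqslant0$ for all $m$ and $N$. Sign changes are again excluded, and the same induction applies.
\end{proof}

\noindent\emph{Proof of Theorem \ref{Teo:C}.1.} By Proposition \ref{Prop:Hankel}, all initial Wronskians of $f_d,f_d',\dots,f_d^{(d-1)}$ are nonvanishing. These functions therefore form an extended complete Chebyshev system, and a nontrivial linear combination of them has at most $d-1$ zeros \cite{KS}. Lemma \ref{Lem:rep} concludes the proof, since $Q(x_1)Q(x_2)\ne0$. \qed

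\subsection{The case of degree one}

We now prove the upper bound in Theorem \ref{Teo:A} for $n=1$. We use two known results.
\begin{itemize}
\item[(a)] Let a linear vector field with real eigenvalues and nonzero trace have a half-return map. In a suitable affine coordinate on $\Sigma$, its chords are the pairs $x_1<0<x_2$ with $q_k>0$ on $[x_1,x_2]$ and
\[\int_{x_1}^{x_2}\frac{u\,du}{q_k(u)}=0,\qquad q_k(u)=1-u+ku^2,\qquad k=\frac{\det}{\operatorname{tr}^2}\leqslant\frac14.\]
This is the integral characterization of \cite{CF}.
\item[(b)] If the curves of chords of two forms $\omega_r,\omega_{r'}$ have the same $2$-jet at a point with $x_1<x_2$ where their slope is not $-1$, then $r=r'$, up to the order of the poles \cite[Subsection 3.2]{AP}.
\end{itemize}
Comparing the lengths of chords with equal slope, as we do below, is the method of \cite[Section 3]{XY}.

If $X_-$ has zero trace, Theorem \ref{Teo:B} applies. Also, $X_-$ cannot have a focus: $R$ could then vanish only at the focus, and $H$ would be strictly monotone along a transversal ellipse. So (a) applies to $X_-$.

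Write $\ell=x_2-x_1$, $m=(x_1+x_2)/2$ and $v=-dx_2/dx_1$, and parametrize the curve in (a) by $t=\int_0^{x_2}u\,du/q_k(u)\in(0,\infty)$. Since $q_k(u)<q_k(-u)$ for $u>0$, we have $x_2<|x_1|$. This inequality remains strict in the limit $t\to\infty$. Differentiation gives
\[\frac{d\log v}{dt}=\frac1{x_1^2}-\frac1{x_2^2}<0,\]
so $v$ decreases from $1$ to $0$. Thus $\log\ell=L_k(v)$ for $v\in(0,1)$, and $L_k'(v)$ is continuous in $k\leqslant\frac14$.

Fix $v$, and suppose that $L_k'(v)=L_{k'}'(v)$ with $k,k'\notin\{0,\frac14\}$. After a dilation and a translation of $u$, the two curves pass through a common point with slope $-v$. Since $L'(v)=(1+v)/(\ell\,d^2x_2/dx_1^2)$, they have the same $2$-jet there. Then (b) gives $k=k'$, because $k$ is an affine invariant of $r$. A continuous function on an interval which is injective outside a finite set is injective. Hence
\begin{equation}\label{eq:L}
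L_k'(v)\neq L_{k'}'(v)\qquad\text{whenever }k\neq k'.
\end{equation}

The limit cycles correspond, with multiplicities, to the isolated zeros of $m_+(\ell)-m_-(\ell)$, and $dm/d\ell=(v-1)/(2v+2)$. So the critical points of this difference are the solutions of $v_+(\ell)=v_-(\ell)$. If $X_+$ has zero trace, then $v_+\equiv1$ and there are none. Reversing the orientation of $\Sigma$ replaces $v$ by $1/v$. So there are also none if the coordinates in (a) for $X_+$ and $X_-$ have opposite orientations.

In the remaining case we may assume $v_\pm\in(0,1)$, and the equation becomes $L_{k_+}(v)-L_{k_-}(v)=\text{const}$. By \eqref{eq:L}, either it holds identically, or it has at most one solution, which is simple. In the first case there are no limit cycles. In all other cases Rolle's Theorem gives $\mathcal N(X)\leqslant2$. \qed

\section{Examples}\label{S:ex}

In both examples $X_-$ is defined up to sign. We choose the sign for which its arcs turn in the same sense as those of $X_+$.

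\subsection{Total multiplicity $n$ with a Hamiltonian component}

Let $X_+$ be a linear saddle with first integral $(x-y)^A(1-x-y)^B$, so that its chords are given by \eqref{eq:h}. Fix distinct $t_1,\dots,t_m>0$ and positive integers $k_i$ with sum $n$. By linear algebra there is a polynomial $F_A$ of norm one and degree at most $n+1$, with $F_A(0)=0$, such that $F_A(x_2)-F_A(x_1)$ vanishes to order at least $k_i$ at each $t_i$.

Suppose that a nonconstant polynomial $F$ satisfies $F(x_1)\equiv F(x_2)$. Letting $t\to\infty$ shows that $F-F(0)$ vanishes at $0$ and at $1$, to orders $i$ and $j$ with $i/A=j/B$. This is impossible if $A$ is irrational. For such $A$, Theorem \ref{Teo:C}.1 therefore shows that the orders at the $t_i$ are exactly $k_i$.

For $A_0=1/(n+1)$ the same observation forces $\deg F\geqslant n+1$, and $F_*=u(1-u)^n$ does satisfy $F_*(x_1)\equiv F_*(x_2)$. Let $F$ be a limit of the $F_A$ along irrational $A\to A_0$. Subtracting a multiple of $F_*$ from $F$, we obtain a polynomial of degree at most $n$ that satisfies the same $n$ vanishing conditions. By Theorem \ref{Teo:C}.1 and the observation above, it is zero. So $F$ is a multiple of $F_*$, and we may take the multiple to be positive.

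Hence, for a suitable irrational $A$ near $A_0$, the polynomial $F_A$ has only one critical point in a compact interval containing the $m$ chords, and it is a maximum. Let $X_-$ be the Hamiltonian vector field of $H=F_A(x)+y$. Its arcs $y=F_A(x_1(t_i))-F_A(x)$ lie in $\{y<0\}$ and close the $m$ chords transversally. They give limit cycles of multiplicities $k_1,\dots,k_m$. This completes the proof of Theorem \ref{Teo:B}. \qed

\subsection{Total multiplicity $2n$ with an integrable component}

Let $T(u)=u^3-3u-2$, and let $X_+$ be a linear saddle with first integral $(x+2-y)(1-x-y)^2$, whose restriction to $\Sigma$ is $T+4$. For $\zeta\in(-4,0)$ the equation $T(u)=\zeta$ has three roots $x_1<-1<x_2<1<w$, and the pairs $(x_1,x_2)$ are the chords.

The root $w(\zeta)=2\cosh\bigl(\frac13\operatorname{arccosh}(1+\zeta/2)\bigr)$ is holomorphic off $(-\infty,-4]$ and preserves the upper half-plane. The same is true of $\psi=\phi\circ w$, where $\phi(u)=u-2/u$. We have $\psi(0)=1$ and $\psi(-4)=-1$. Also, $\psi$ is not rational, since $\deg\phi<\deg T$. By Nevanlinna's representation,
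\[\psi(\zeta)=1+\zeta\int_{[0,1/4]}\frac{d\beta(s)}{1+s\zeta}\]
for a finite positive measure $\beta$ with infinite support.

Replace $\beta$ by its Gauss--Radau quadrature. This has positive weights at $0$ and at $n-1$ nodes in $(0,\frac14)$, and it is exact in degree $2n-2$. We obtain an irreducible fraction $N/M$ with $\psi-N/M=O(\zeta^{2n})$. Here $M$ is monic, with $n-1$ simple zeros, all less than $-4$, and $N$ has degree $n$ and leading coefficient $\kappa>0$. The quadrature strictly underestimates the integral of $1/(1-4s)$, whose derivatives are all positive. Hence $(N/M)(-4)>-1=\phi(-2)$.

The poles of $(N/M)\circ T-\phi$ divide $(-\infty,-2)$ into $n$ intervals. On each of them this function starts at $-\infty$ and reaches positive values, so it has a zero $a_i$ there. Its numerator has degree $3n+1$, and it also vanishes at $-1$ and to order at least $2n$ at $2$. Therefore the $a_i$ are simple zeros, and $\psi-N/M$ has order exactly $2n$ at $\zeta=0$.

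Now let $(N,M)$ vary near this pair, with $M$ monic of degree $n-1$ and $\deg N=n$. The $a_i$ vary analytically. Put
\[\zeta_i=T(a_i),\qquad\alpha_i=\frac{M(\zeta_i)}{\prod_{j\ne i}(\zeta_i-\zeta_j)},\qquad F(u)=\kappa u+\sum_{i=1}^n\frac{\alpha_i}{a_i}\log|u-a_i|.\]
The $\zeta_i$ interlace with the zeros of $M$, so $\alpha_i>0$. Hence $F''>0$ on $[-2,1]$.

Let $I(\zeta)=F(x_2)-F(x_1)$. We have $x_1+x_2=-w$, $x_1x_2=w^2-3$ and $dx_i/d\zeta=1/T'(x_i)$, and these give
\begin{align*}
I'(\zeta)&=\frac{3}{(x_2-x_1)T'(w)}\left(\sum_i\frac{\alpha_i}{a_i}\,\frac{2+a_iw}{a_i^2+a_iw+w^2-3}-\kappa w\right)\\
&=\frac{3w}{(x_2-x_1)T'(w)}\left(\sum_i\alpha_i\,\frac{\psi(\zeta)-\phi(a_i)}{\zeta-\zeta_i}-\kappa\right)
=\frac{3w\,(M\psi-N)}{(x_2-x_1)T'(w)\prod_i(\zeta-\zeta_i)}.
\end{align*}
The last equality is a partial fraction expansion, using $N(\zeta_i)=\phi(a_i)M(\zeta_i)$. Thus $I=\sqrt{-\zeta}\,J(\zeta)$, where $J$ is analytic near $0$ and
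\[J+2\zeta J'=U\cdot(\psi-N/M)\]
for a nonvanishing analytic function $U$ of $(\zeta,N,M)$.

At the initial pair, $J$ has a zero of order exactly $2n$ at $0$. The variation of $N/M$ is $(M\,\delta N-N\,\delta M)/M^2$, and its numerator has degree less than $2n$. Since $N$ and $M$ are coprime, this variation is $O(\zeta^{2n})$ only if $\delta N=\delta M=0$. So the first $2n$ Taylor coefficients of $J$ are local coordinates on the $2n$-dimensional parameter space. By the Weierstrass Preparation Theorem, we can choose $(N,M)$ so that $J$ has small negative zeros of any prescribed orders $k_1,\dots,k_m$ with sum $2n$.

Finally, take
\[X_-=\pm\prod_{i=1}^n(x-a_i)\,\bigl(\partial_x+F'(x)\,\partial_y\bigr).\]
It is integrable of degree $n$, with $H=\pm(y-F(x))$. At each zero of $I$, strict convexity shows that the arc $y=F(x)-F(x_1)$ closes the chord transversally within $\{y<0\}$. This gives limit cycles of multiplicities $k_1,\dots,k_m$, which is the second assertion of Theorem \ref{Teo:A}. \qed

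\section{Technical lemmas and proof of Theorem \ref{Teo:C}.2}\label{S:tech}

Throughout this section $C$ and $c$ denote positive absolute constants, whose values may change from line to line.

By the symmetry $u\mapsto1-u$ we may assume $A\leqslant\frac12$. If $A=\frac12$, then $x_2=1-x_1$ and $b$ is a polynomial in $x_1$ of degree at most $2d$. So let $A<\frac12$ and $\lambda=B/A>1$. We divide the coordinate $u$ by $A$ and make an increasing affine change of $t$, so that the chords become the solutions $0<x_1<1<x_2<1/A$ of
\[u(1-Au)^\lambda=e^{-t}.\]
Multiplying $P$ and $Q$ by a constant, or exchanging them, does not affect the zeros of $b$. So we may assume that the largest of their coefficients has modulus one and belongs to $Q$.

\subsection{Uniformization of the chords}

Put $D(\tau)=e^\tau-1$, $E(\tau)=(e^{A\tau}-1)/A$ and
\[\Phi(\tau)=D^{2d}\,\mathcal B\bigl(E/D,\;e^{B\tau}E/D\bigr).\]
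This is a finite sum of exponentials $e^{\mu\tau}$ with $\mu\in[0,2d]$. Let us say that a pair $(u_1,u_2)\in\mathbb C^2$ \emph{has parameter} $\tau$ if
\[u_2=e^{B\tau}u_1\qquad\text{and}\qquad1-Au_1=e^{A\tau}(1-Au_2).\]
In that case
\begin{equation}\label{eq:unif}
D(\tau)\,u_1=E(\tau),\qquad\Phi(\tau)=D(\tau)^{2d}\,\mathcal B(u_1,u_2).
\end{equation}
The real chord at level $t$ has parameter $\tau(t)=B^{-1}\log(x_2/x_1)>0$, and $\tau'(t)>0$. In particular $\Phi\not\equiv0$.

\begin{lem}\label{Lem:branch}
The functions $x_1,x_2$ extend holomorphically to $\{\Re t>100\}$, where
\[x_1=e^{\xi-t},\quad1-Ax_1=e^{-\xi/\lambda},\qquad x_2=e^{v-t},\quad1-Ax_2=e^{-v/\lambda}\]
for holomorphic functions $\xi(t),v(t)$ that are real for real $t$. Moreover:
\begin{itemize}
\item[(i)] $x_1$ is a real power series in $e^{-t}$, and $|\xi|,|\xi'|\leqslant1/100$;
\item[(ii)] $x_2$ has period $2\pi i\lambda$ and is injective on $\{|\Im t|<\pi\}$;
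\item[(iii)] $|v'-1|\leqslant1/99$, $\;|t|/2\leqslant|v|\leqslant2|t|$ and $1\leqslant|x_2|\leqslant\min\{4|t|,2/A\}$.
\end{itemize}
\end{lem}
\begin{proof}
For $|u|\leqslant\frac12$ we have $|\lambda\log(1-Au)|\leqslant2|u|$. So for $|z|\leqslant e^{-50}$ the map $u\mapsto z(1-Au)^{-\lambda}$ is a contraction of this disc. Its fixed point, with $z=e^{-t}$, is $x_1$, and (i) follows.

Let $Y(v)=(1-e^{-v/\lambda})/A$. For $\Re v\geqslant100$ we have
\[\Re Y\geqslant\frac{1-e^{-100A}}{A}\geqslant1,\qquad|Y|\leqslant\min\{2|v|,2/A\},\qquad|(\log Y)'|=\frac{1/\lambda}{|e^{v/\lambda}-1|}\leqslant\frac1{100}.\]
Hence $v\mapsto t+\log Y(v)$ is a contraction of this half-plane. Let $v(t)$ be its fixed point, and put $x_2=Y(v)$. Item (iii) follows from the bounds above and from $|v-t|\leqslant\log(2|v|)+\pi/2\leqslant|v|/2$. The period of $x_2$ comes from that of $\log Y$. Finally, $x_2(t)=x_2(t')$ implies $t-t'=v(t)-v(t')\in2\pi i\lambda\mathbb Z$, which gives injectivity.
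\end{proof}

The lemma provides two families of pairs:
\begin{align*}
(x_1(t),x_2(t))&\quad\text{has parameter}\quad\tau(t)=\bigl(v(t)-\xi(t)\bigr)/B,\\
(x_2(t),x_2(t+2\pi i))&\quad\text{has parameter}\quad\tau^*(t)=\bigl(v(t+2\pi i)-v(t)\bigr)/B.
\end{align*}
These parameters satisfy
\begin{equation}\label{eq:tau}
\Re\tau\geqslant99,\quad c|t|\leqslant|\tau|\leqslant C|t|,\quad|B\tau'-1|\leqslant\tfrac1{40},\quad|B\tau^*-2\pi i|\leqslant\tfrac{2\pi}{99}.
\end{equation}
We shall also use the function $\theta(u)=-\log|u|-\lambda\log|1-Au|$, for which $\theta(x_1(t))=\theta(x_2(t))=\Re t$.

\subsection{A Bernstein-type inequality}

Put $M=\max_{|\tau|\leqslant500}|\Phi(\tau)|$. The aim is to bound $\Phi$ everywhere in terms of $M$. The underlying idea is that $\rho(x_2)-\rho(x_1)$ at a distant point of a vertical line is a telescoping sum of differences whose parameters are bounded.

\begin{lem}\label{Lem:line}
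There is $s\in[101,102]$ such that $|t|^{-Cd}\leqslant|Q(x_i(t))|\leqslant|t|^{Cd}$ for $\Re t=s$ and $i=1,2$.
\end{lem}
\begin{proof}
The upper bound follows from Lemma \ref{Lem:branch}. Write $Q=q\prod(u-a_j)$. The normalization gives $|q|\prod(1+|a_j|)\geqslant1$, and hence
\[|Q(u)|\geqslant\prod_j\frac{|u-a_j|}{1+|a_j|}\geqslant\prod_j\frac{\min\{1,|u-a_j|\}}{2+|u|}.\]
Let $u=x_i(t)$ with $\Re t=s\in[101,102]$. Then $|u|\geqslant c$ and $|1-Au|\geqslant c$. For $i=2$ the latter holds because $|1-Ax_2|^\lambda=e^{-s}/|x_2|\geqslant cA$ and $A^{1/\lambda}\geqslant A^{2A}\geqslant c$.

Since $|\nabla\theta|\leqslant1/|u|+1/|1-Au|$, the function $\theta$ is $C$-Lipschitz on a disc of radius $c$ around $u$. Therefore
\[\min\{1,|u-a_j|\}\geqslant c\min\{1,|s-\theta(a_j)|\}.\]
The mean of $\log\min\{1,|s-\theta(a_j)|\}$ over $s\in[101,102]$ is at least $-2$. So for some $s$ the product of these minima is at least $e^{-2d}$. As $|u|\leqslant4|t|$ and $|t|\geqslant100$, the lower bound follows.
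\end{proof}

\begin{lem}\label{Lem:curve}
On the curve $\mathcal C=\{\tau(t):\Re t=s\}$ we have $|\Phi(\tau)|\leqslant M|\tau|^{Cd}$.
\end{lem}
\begin{proof}
Let $\Re t=s$. If $|\Im t|\leqslant5\pi$, then $|\tau(t)|\leqslant500$ and $|D(\tau(t))|\geqslant1$. So \eqref{eq:unif} and Lemma \ref{Lem:line} give
\begin{equation}\label{eq:base}
|\rho(x_2(t))-\rho(x_1(t))|\leqslant Me^{Cd}\qquad(|\Im t|\leqslant5\pi).
\end{equation}
We claim that, on the whole line,
\begin{equation}\label{eq:step}
|\rho(x_2(t+2\pi i))-\rho(x_2(t))|\leqslant M|t|^{Cd}.
\end{equation}
If $\lambda\leqslant3$, the periodicity of $x_2$ reduces this to the case $|\Im t|\leqslant3\pi$. There it follows from \eqref{eq:base} at $t$ and at $t+2\pi i$, since $x_1(t+2\pi i)=x_1(t)$.

If $\lambda>3$, then $|A\tau^*|\leqslant2.2$ by \eqref{eq:tau}. Hence $|E(\tau^*)|\geqslant c|\tau^*|\geqslant c$, and $|D(\tau^*)|=|E(\tau^*)|/|x_2(t)|\geqslant c/|t|$. Since $|\tau^*|\leqslant500$, the claim follows from \eqref{eq:unif} and Lemma \ref{Lem:line}.

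Now write $t=t'+2\pi ik$ with $|\Im t'|\leqslant\pi$, so that $x_1(t)=x_1(t')$. Adding \eqref{eq:base} at $t'$ and $|k|\leqslant|t|$ instances of \eqref{eq:step} gives
\[|\rho(x_2(t))-\rho(x_1(t))|\leqslant M|t|^{Cd}.\]
Moreover $e^{B\Re\tau}=|x_2/x_1|\leqslant C|t|$, and so
\begin{equation}\label{eq:log}
\Re\tau\leqslant C+2\log|\tau|\quad\text{on }\mathcal C.
\end{equation}
Thus $|D(\tau)|\leqslant C|\tau|^2$. We conclude by \eqref{eq:unif}, \eqref{eq:tau} and the upper bound of Lemma \ref{Lem:line}.
\end{proof}

\begin{propo}\label{Prop:Bern}
For all $\tau\in\mathbb C$ we have $|\Phi(\tau)|\leqslant Me^{Cd(1+|\tau|)}$. Consequently, in the disc $|\tau|\leqslant500$,
\[\Phi(\tau)=e^{g(\tau)}\prod_{j=1}^{N}(\tau-\tau_j),\]
where $N\leqslant Cd$ and $g$ is holomorphic with oscillation at most $Cd$.
\end{propo}
\begin{proof}
By \eqref{eq:tau}, $\mathcal C$ is a graph over the imaginary axis with slope at most $1/10$. It divides the plane into a left and a right domain. Choose an integer $p$, with $4d\leqslant p\leqslant Cd$, such that $|\Phi|\leqslant M|\tau|^p$ on $\mathcal C$. We use the Phragm\'en--Lindel\"of principle in the following form: a bounded holomorphic function on either domain is bounded by its supremum on $\mathcal C$.

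On the right domain, $\Phi(\tau)e^{-2d\tau}\tau^{-p}$ is bounded, because the exponents of $\Phi$ are at most $2d$. So its modulus is at most $M$.

Let $\tau_0=\tau(s)+1$, so that $|\tau_0|\leqslant C$. On the closed left domain we have $|\tau-\tau_0|\geqslant c(1+|\tau|)$. There $\Phi=O((1+|\tau|)^{4d})$, by \eqref{eq:log} and because the exponents of $\Phi$ lie in $[0,2d]$. Hence $\Phi(\tau)(\tau-\tau_0)^{-p}$ is bounded, and so its modulus is at most $Me^{Cd}$. This proves the first assertion.

Take $\tau_*$ with $|\tau_*|\leqslant500$ and $|\Phi(\tau_*)|=M$. By Jensen's inequality, $\Phi$ has $N\leqslant Cd$ zeros $\tau_j$ in the disc of radius $2000$ about $\tau_*$. The entire function $\Phi/\prod(\tau-\tau_j)$ has modulus at least $M/2000^N$ at $\tau_*$. On the concentric circle of radius $4000$ its modulus is at most $Me^{Cd}/2000^N$. So its logarithm $g$ satisfies $\Re g\leqslant\Re g(\tau_*)+Cd$ in the disc of radius $2000$. The Borel--Carath\'eodory inequality gives $|g-g(\tau_*)|\leqslant Cd$ in the disc of radius $1000$.
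\end{proof}

\subsection{Counting the zeros}

The real chords with $t\leqslant102$ have $0<\tau\leqslant500$. By Proposition \ref{Prop:Bern}, they account for at most $Cd$ zeros of $b$. For the remaining chords we follow Petrov \cite{Pe} and apply the argument principle to
\[W(t)=\frac{b(t)}{Q(x_2(t))}\]
on a rectangle $\{t_1\leqslant\Re t\leqslant t_2,\ |\Im t|\leqslant\pi-\epsilon\}$. Here $t_1\in[101,102]$ and $t_2$ is arbitrarily large, and then $\epsilon>0$ is taken small. We choose them so that neither $b$ nor $Q(x_2)$ vanishes on the boundary.

By Lemma \ref{Lem:branch}(ii), $Q(x_2)$ has at most $d$ zeros in the rectangle. It therefore suffices to show that the net change of $\arg W$ along each side is at most $Cd$.

\medskip
\noindent\emph{Vertical sides.} We have $W=\Phi(\tau)D(\tau)^{-2d}/Q(x_2)$, and we treat the three factors separately.

Along a vertical side, $\Im\tau$ is monotone and changes by at most $C$. Since $D=e^\tau(1-e^{-\tau})$, the factor $D^{-2d}$ contributes at most $Cd$.

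Next, $\arg(1-Ax_2)=-\Im v/\lambda$ is strictly monotone and changes by less than $3\pi$. So $x_2$ meets a line through $1/A$ and a given root $a_j$ of $Q$ at most three times. Hence $\arg(x_2-a_j)$ changes by at most $4\pi$, and $Q(x_2)$ contributes at most $4\pi d$.

On the left side $|\tau|\leqslant500$, and we use the factorization of Proposition \ref{Prop:Bern}. Each $\arg(\tau-\tau_j)$ changes by at most $2\pi$, because $\Im\tau$ is strictly monotone. So $\Phi$ contributes at most $Cd$. On the right side $\Phi(\tau)=\gamma e^{\mu\tau}(1+o(1))$ as $t_2\to\infty$, with $\gamma\ne0$ and $0\leqslant\mu\leqslant2d$. So the same bound holds for large $t_2$.

\medskip
\noindent\emph{Horizontal sides.} By conjugation it is enough to treat the upper one. The function $W$ has the same argument as $b\,\overline{Q(x_2)}$. On the line $t=\sigma+\pi i$ the number $x_1$ is real, so
\begin{equation}\label{eq:Im}
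\Im\bigl(b\,\overline{Q(x_2)}\bigr)=\frac1{2i}\,Q(x_1)\,\mathcal B(\overline{x_2},x_2).
\end{equation}
Since $\theta(x_1)=\sigma$, the map $\sigma\mapsto x_1$ is an injective immersion. Thus $Q(x_1)$ has at most $d$ zeros on this line.

The pair $(\overline{x_2},x_2)=(x_2(\sigma-\pi i),x_2(\sigma+\pi i))$ has parameter $\tau^*=\tau^*(\sigma-\pi i)$, and $|\tau^*|\leqslant500$. We claim that $D(\tau^*)\ne0$. Otherwise \eqref{eq:unif} gives $E(\tau^*)=0$, so $e^{A\tau^*}=e^{B\tau^*}=1$. Then \eqref{eq:tau} forces $B\tau^*=2\pi i$, so $e^{2\pi i/\lambda}=1$, which contradicts $\lambda>1$.

It follows that $\sigma=\theta\bigl(E(\tau^*)/D(\tau^*)\bigr)$, so $\sigma\mapsto\tau^*$ is also an injective immersion. By \eqref{eq:unif} and Proposition \ref{Prop:Bern}, $\mathcal B(\overline{x_2},x_2)$ has at most $Cd$ zeros on the line.

Thus \eqref{eq:Im} has at most $Cd$ zeros in $[t_1,t_2]$, counted with multiplicity. For small $\epsilon$, the function $\Im\bigl(b\,\overline{Q(x_2)}\bigr)$ on the side $\Im t=\pi-\epsilon$ is close to \eqref{eq:Im} together with its derivatives. By Rolle's Theorem it also has at most $Cd$ zeros. Hence $\arg W$ changes by at most $\pi(Cd+1)$ along this side.

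\medskip
We conclude that $b$ has at most $Cd$ zeros in $(t_1,t_2)$, where $C$ does not depend on $t_2$. This proves Theorem \ref{Teo:C}.2 and completes the proof of Theorem \ref{Teo:A}. \qed

\begin{thebibliography}{99}

\bibitem{AP} L.~Q. Arakaki and D.~Panazzolo, \emph{On the multiplicity of crossing limit cycles of double diagonalizable piecewise linear vector fields}, arXiv:2611.23230 (2026).

\bibitem{BCL} C.~A. Buzzi, Y.~R. Carvalho and J.~Llibre, \emph{Crossing limit cycles of planar discontinuous piecewise differential systems formed by isochronous centers}, arXiv:2205.04554 (2022).

\bibitem{CF} V.~Carmona and F.~Fern\'andez-S\'anchez, \emph{Integral characterization for Poincar\'e half-maps in planar linear systems}, J. Differential Equations 305 (2021), 319--346.

\bibitem{CFN} V.~Carmona, F.~Fern\'andez-S\'anchez and D.~D. Novaes, \emph{Uniform upper bound for the number of limit cycles of planar piecewise linear differential systems with two zones separated by a straight line}, Appl. Math. Lett. 137 (2023), 108501.

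\bibitem{GM} L.~Gavrilov and H.~Movasati, \emph{The infinitesimal 16th Hilbert problem in dimension zero}, Bull. Sci. Math. 131 (2007), 242--257.

\bibitem{IY} Yu.~Ilyashenko and S.~Yakovenko, \emph{Counting real zeros of analytic functions satisfying linear ordinary differential equations}, J. Differential Equations 126 (1996), 87--105.

\bibitem{KS} S.~Karlin and W.~J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}, Interscience, New York, 1966.

\bibitem{Kh} A.~G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. 88, Amer. Math. Soc., Providence, 1991.

\bibitem{KwS} M.~Kwa\'snicki and T.~Simon, \emph{Characterisation of the class of bell-shaped functions}, arXiv:1910.07752 (2019).

\bibitem{LP} J.~Llibre and E.~Ponce, \emph{Three nested limit cycles in discontinuous piecewise linear differential systems with two zones}, Dyn. Contin. Discrete Impuls. Syst. Ser. B 19 (2012), 325--335.

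\bibitem{Nov} D.~Novikov, \emph{On limit cycles appearing by polynomial perturbation of Darbouxian integrable systems}, arXiv:0704.3217 (2007).

\bibitem{Pe} G.~S. Petrov, \emph{Elliptic integrals and their nonoscillation}, Funct. Anal. Appl. 20 (1986), 37--40.

\bibitem{XY} Z.~Xu and J.~Yu, \emph{A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line}, arXiv:2610.39490 (2026).

\end{thebibliography}

\end{document}
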